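\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Shintani's zeta functions and Euler products]
{Shintani's zeta functions are transcendental over the Euler products}
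\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thorne showed that the Shintani zeta function of binary cubic forms is not a finite sum of Euler products. We show that it is transcendental over the field generated by all Euler products, and that so is the series counting the orders in any infinite set of \'etale $\Q$-algebras of a fixed degree $n\ge3$. We reach the same conclusion for the cubic, quartic and quintic Shintani zeta functions over every number field, and for the series counting number fields of any odd degree $n\ge 3$. We also show that $\gg X^{1/3-\varepsilon}$ Euler products are needed to match the first $X$ coefficients of Shintani's original series.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to show that \emph{Shintani's zeta function satisfies no algebraic equation whose coefficients are finite sums of Euler products}, and that this persists for infinite subfamilies, in higher degree, and over other base fields.

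By an \emph{Euler product} we mean a formal series $\sum b(m)m^{-s}$, where $b$ is any complex valued multiplicative function. A \emph{finite sum of Euler products} is a $\C$-linear combination of such series. For example, the series counting quadratic rings by discriminant is
\begin{equation}\label{eq:quad}
\sum_{\substack{D\equiv0,1\ (\mathrm{mod}\ 4)\\ D\neq0}}|D|^{-s}=(1-2^{-s}+2\cdot4^{-s})\zeta(s).
\end{equation}
Wright \cite{W} expressed the series counting quadratic extensions of global fields as finite sums of Euler products, and raised the question of an analogue for binary cubic forms.

Over $\Q$, the series in question are Shintani's zeta functions \cite{S},
\[
\xi^\pm(s)=\sum_{\pm\Disc(f)>0}\frac{|\Disc(f)|^{-s}}{|\operatorname{Stab}(f)|},
\]
summed over $\mathrm{SL}_2(\Z)$-classes of integral binary cubic forms. Ohno, Taniguchi and Wakatsuki \cite[Proposition 4.7]{OTW} checked that $\sqrt3\,\xi^+\pm\xi^-$ have no Euler product. Thorne \cite{T} then answered Wright's question over $\Q$. Using formulas of Cohen and Morra \cite{CM}, he proved that neither $\xi^\pm$ nor the series counting cubic fields is a finite sum of Euler products. We know of no later strengthening of his theorem.

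We work in the following setting. Let $k$ be a number field, and let $\calF$ be a set of isomorphism classes of \'etale $k$-algebras of degree $n$. Put
\begin{equation}\label{eq:def}
\xi_\calF(s)=\sum_{K\in\calF}\frac1{|\Aut K|}\sum_{R\subset K}N(\Disc R)^{-s},
\end{equation}
where $R$ runs over the $\calO_k$-orders of $K$. If $k=\Q$ and $\calF$ consists of all cubic algebras of one signature, then $2\xi_\calF=\xi^\pm$, and \eqref{eq:def} is the decomposition of Datskovsky and Wright \cite{DW}.

For $n=4,5$ we also let $\xi_\calF^\res$ be the series \eqref{eq:def} with each $R$ weighted by its number $r(R)$ of resolvents in the sense of Bhargava \cite{B3,B4}; see Section \ref{sec:cong}. When $\calF$ consists of all algebras of one signature, $\xi^\res_\calF$ is, up to a constant, the Shintani zeta function of pairs of ternary quadratic forms or of quadruples of quinary alternating forms.

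The inner sum in \eqref{eq:def} is a product of power series $z_p(p^{-s})$. Their constant terms are $1$, apart from finitely many which are $0$. Writing $z_p=(1+z_p)-1$ for the latter, we see that $\xi_\calF$ is a finite sum of Euler products whenever $\calF$ is finite. Our main theorem is a strong converse. Formal Dirichlet series form an integral domain; let $\calE$ be the subfield of its fraction field generated by $\C$ and all Euler products.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\calF$ be any infinite set of \'etale $\Q$-algebras of degree $n$. Then $\xi_\calF$ is transcendental over $\calE$, and so is $\xi^\res_\calF$ if $n=4,5$. In particular, $\xi^+$ and $\xi^-$ are transcendental over $\calE$.
\end{theorem}

By \eqref{eq:quad} and the preceding paragraph, neither hypothesis can be dropped.

We next treat Wright's question over an arbitrary number field. Say that $\calF$ is \emph{locally defined} if it consists of all $K$ with $K\otimes k_v\in\Sigma_v$ for $v\in S_0$, where $S_0$ is a finite set of places and each $\Sigma_v$ is a nonempty set of \'etale $k_v$-algebras of degree $n$.

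\begin{theorem}\label{thm:nf}
Let $k$ be a number field. Suppose that $n\ge5$ and $\calF$ is infinite, or that $n\in\{3,4\}$ and $\calF$ is locally defined. Then $\xi_\calF$ is transcendental over $\calE$, and so is $\xi^\res_\calF$ if $n=4,5$. In particular this holds for the cubic, quartic and quintic Shintani zeta functions over $k$.
\end{theorem}

Thorne's theorem on cubic fields also extends, even to degrees in which no asymptotic count of fields is available.

\begin{theorem}\label{thm:fields}
Let $k$ be a number field, and let $n\ge3$ be odd or equal to $4$. Then $\sum_KN(\Disc K)^{-s}$, summed over the degree $n$ extensions of $k$ with Galois group $S_n$, is transcendental over $\calE$. For odd $n$ one may instead sum over all field extensions of degree $n$.
\end{theorem}

For $\xi^\pm$ we prove two refinements. The coefficient at a fundamental discriminant $D$ is $h_3(D)$, the order of the $3$-torsion of the class group of $\Q(\sqrt D)$. The first refinement says that these coefficients already force transcendence. The second is quantitative.

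\begin{theorem}\label{thm:ref}
\textup{(a)} Any series $\sum a(m)m^{-s}$ with $a(|D|)=h_3(D)$ for all odd fundamental discriminants $D$ of one sign is transcendental over $\calE$.

\textup{(b)} Suppose that the first $X$ coefficients of a linear combination of $t$ Euler products are each within $1/2$ of those of $\xi^+$, or of $\xi^-$. Then $t\gg_\varepsilon X^{1/3-\varepsilon}$ for large $X$.
\end{theorem}

Our main tool for $n\ge4$ is a congruence. Write $a(m)$ for the coefficients of $\xi_\calF$ or $\xi_\calF^\res$, and $a_K(m)\ge0$ for the contribution of $K$. Let $\rho_K:G_k\to S_n$ be the permutation representation of the absolute Galois group attached to $K$. For $\sigma\in S_n$ put
\[
\chi(\sigma)=\#\{\text{$2$-element subsets stable under }\sigma\}-\#\{\text{fixed points of }\sigma\}.
\]
This is the irreducible character of the partition $(n-2,2)$. Its kernel is trivial for $n\ge5$, and is the Klein four-group for $n=4$.

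\begin{theorem}\label{thm:cong}
Fix $k$ and $n\ge4$. There are $\lambda_0,\dots,\lambda_J\in\Q$ such that, for every $\calF$, every $m$, and every sufficiently large prime $p\nmid m$ which splits completely in $k$,
\begin{equation}\label{eq:cong}
\sum_{j=0}^J\lambda_j\,a(mp^j)\equiv\sum_{K\in\calF}a_K(m)\sum_{\mfp\mid p}\chi\big(\rho_K(\Frob_\mfp)\big)\pmod p.
\end{equation}
\end{theorem}

The left side involves algebras ramified at $p$, which we are unable to count. They do not appear on the right.

Here is an outline of the proof of Theorem \ref{thm:main}. If a series is algebraic over $\calE$, then the arrays $a(mp^j)$, indexed by $m$ and $p$, have finite rank. For $n\ge5$, the congruence \eqref{eq:cong} then forces all $K\in\calF$ to split over one number field. For $n=3,4$ we find at first only that their quadratic or cubic resolvent algebras do so. To finish, we compute $a(mp_1^2\cdots p_r^2)$ as $r\to\infty$ along sequences of primes with prescribed power residue symbols, and compare the answers.

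\medskip\noindent
\textbf{Closing remarks.} We have not settled three natural questions. The first is whether Theorem \ref{thm:main} holds for every infinite $\calF$ when $k\ne\Q$ and $n\in\{3,4\}$. The second is whether Theorem \ref{thm:fields} holds for even $n\ge6$. The third is the true exponent in Theorem \ref{thm:ref}(b).

\section{Acknowledgments}
The idea of obstructing Euler products by the rank of the array $a(mp^2)$ is Thorne's \cite{T}. Treating the $p^{-s}$ as independent variables to study algebraic dependence goes back at least to Shapiro and Sparer \cite{SS}. Lemma \ref{lem:orders} combines a decomposition into local rings, as in Liu's work \cite{L} on subrings of $\Z^n$, with Hall's enumeration principle \cite{H}. The matrix argument for Theorem \ref{thm:ref}(b) is in the spirit of Forster's bound \cite{F} for sign rank.

\section{Proof of Theorem \ref{thm:cong}}\label{sec:cong}
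For an \'etale algebra $A$ over a nonarchimedean local field with valuation $v$, put $Z_A(x)=\sum_{R\subset A}x^{v(\Disc R)}$, summed over orders. The inner sum in \eqref{eq:def} is $\prod_\mfp Z_{K_\mfp}(N\mfp^{-s})$, where $K_\mfp=K\otimes k_\mfp$. We write $[x^j]$ for the coefficient of $x^j$.

Let $p>n$, and let $A$ be \'etale of degree $n$ over $\Q_p$. Let $\calO$ be its maximal order, $\mathfrak r$ the Jacobson radical of $\calO$, and $d=v(\Disc\calO)$. Since ramification is tame, $\calO/\mathfrak r$ has dimension $n-d$.

For a subalgebra $\bar B\subset\calO/\mathfrak r$ of dimension $b$, the Teichm\"uller lifts of its elements generate a ring $B=\prod_iB_i\subset\calO$, where $B_i$ is the unramified extension of $\Z_p$ of some degree $f_i$. Then $B+\mathfrak r=\prod_iT_i$, where $T_i$ is a local $B_i$-algebra with the same residue field as $B_i$, free of some rank $n_i$. We have $\sum f_i=b$ and $\sum f_in_i=n$. Define
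\begin{equation}\label{eq:Y}
Y_A(x)=\sum_{\bar B}x^{2n-d-2b}\prod_{i:\,n_i\ge2}\frac1{1-x^{2f_i}}.
\end{equation}
For fixed $n$, only finitely many rational functions $Y_A$ occur as $p$ and $A$ vary.

\begin{lemma}\label{lem:orders}
We have $Z_A(x)\equiv Y_A(x)\pmod p$ in $\Z[[x]]$.
\end{lemma}

\begin{proof}
An order with image $\bar B$ in $\calO/\mathfrak r$ contains $B$, because Teichm\"uller lifts are limits of powers. These orders are therefore the products of finite index $B_i$-subalgebras of the $T_i$. The largest is $B+\mathfrak r$, whose discriminant has valuation $d+2(n-d-b)$. If $n_i=1$ then $T_i=B_i$ is the only choice.

It thus suffices to prove the following. Let $T$ be a local $B_i$-algebra, free of rank at least $2$, with the same residue field $\F_q$ as $B_i$. Then the number $N_j(T)$ of $B_i$-subalgebras of index $q^j$ is $1$ modulo $p$ for all $j\ge0$.

Let $\mathfrak m$ be the maximal ideal of $T$, and put $\Phi=B_i+\mathfrak m^2+pT$. Every $B_i$-module between $\Phi$ and $T$ is an algebra of the same kind as $T$. If a subalgebra $R$ satisfies $R+\Phi=T$, then it surjects onto the local Artin ring $T/pT$, so $R=T$ by Nakayama's lemma. Taking $R=B_i$ shows that $\Phi\neq T$. M\"obius inversion on the subspaces of $T/\Phi$ now gives, for $j\ge1$,
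\[
\sum_{\Phi\subset T'\subset T}(-1)^{e}q^{e(e-1)/2}N_{j-e}(T')=0,\qquad e=\dim_{\F_q}T/T'.
\]
Modulo $p$, this says that $N_j(T)$ is the sum of $N_{j-1}(T')$ over the hyperplanes $T'$. Their number is $1$ modulo $p$, and the claim follows by induction on $j$.
\end{proof}

We now recall the weights $r(R)$. For $n=4$ the group $G_n=(\GL_2\times\GL_3)/\mathbb G_m$ acts on pairs of ternary quadratic forms. For $n=5$ the group $G_n=(\GL_4\times\GL_5)/\mathbb G_m$ acts on quadruples of quinary alternating forms. In both cases $\mathbb G_m=\{(\lambda^2,\lambda^{-1})\}$.

A vector $\phi$ over $\calO_\mfp$ with nonzero discriminant defines a ring $R(\phi)$ of rank $n$ with the same discriminant. Each $\gamma\in G_n(k_\mfp)$ with $\gamma\phi$ integral identifies $R(\gamma\phi)$ with an order in $R(\phi)\otimes k_\mfp$. Then $r(R)$ is the number of cosets $G_n(\calO_\mfp)\gamma$ which yield the order $R$. It is finite and positive, and equals $1$ if $R$ is maximal; see \cite{B3,B4}, and \cite{O1,O2} for Dedekind base rings. The weight of a global order is the product of its local weights.

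\begin{lemma}\label{lem:res}
If $n\in\{4,5\}$ and $p>n$, then $r(R)\equiv1\pmod p$ for every order $R\subset A$.
\end{lemma}

\begin{proof}
Write $R=\Z_p+p^cR_0$, with $R_0$ an order and $c$ maximal. For $n=4$ we have $r(R)=1+p+\dots+p^c$ by \cite[Corollary 4]{B3}.

Let $n=5$. By \cite[Corollary 4]{B4}, $R_0=R(\phi)$ for a quadruple $\phi=(\phi_1,\dots,\phi_4)$ of alternating forms on $\Lambda=\Z_p^5$. We use two features of the construction in \cite{B4}.

First, let $Q(X,Y)$ be the polarization of the vector of signed $4\times4$ sub-Pfaffians. The structure constants of $R(\phi)$, other than the coefficients of $1$, are $\Z[1/2]$-linear combinations of the $\mathrm{SL}_5$-invariants
\begin{equation}\label{eq:inv}
Q(\phi_{i_1},\phi_{i_2})^t\,\phi_{i_3}\,Q(\phi_{i_4},\phi_{i_5}).
\end{equation}
Since $c$ is maximal, one of these invariants is a unit.

Second, $(\gamma_4,\gamma_5)$ transforms the basis of $R(\phi)/\Z_p$ by $\det(\gamma_4)\det(\gamma_5)^2\gamma_4$. So it yields $R$ exactly when $\gamma_4\in p^e\GL_4(\Z_p)$ with $5e+2v(\det\gamma_5)=c$. Using $\mathbb G_m$ we normalize $e=-c$. Hence $r(R)$ is the number of lattices $M\subset\Q_p^5$ of covolume $p^{3c}$ relative to $\Lambda$ with $\phi(M,M)\subset p^c\Z_p^4$. Call these lattices \emph{admissible}.

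A lattice $M$ of this covolume has a \emph{type} $a_1\le\dots\le a_5$, with $\sum a_i=3c$: there is a basis $e_i$ of $\Lambda$ such that the $p^{a_i}e_i$ are a basis of $M$. It is admissible if and only if
\begin{equation}\label{eq:adm}
v(\phi(e_i,e_j))\ge c-a_i-a_j\qquad(i\ne j).
\end{equation}
In that case the $i$th coordinate of each $Q(\phi_{i_1},\phi_{i_2})$ has valuation at least $a_i-c$. As some invariant \eqref{eq:inv} is a unit, there are $i\neq j$ with $a_i,a_j\le c$ and $a_i+a_j\ge c$. In particular, at least two of the $a_i$ lie in $[0,c]$.

We claim that an admissible lattice has $a_2+a_5>c$ or has type $(0,0,c,c,c)$. Suppose that $a_2+a_5\le c$. Then $a_1+a_4\le c$, so $a_3\ge c$ and $a_2\le0$. If $a_5>c$, then $a_2<0$, which forces $a_3=a_4=c$ and $\sum a_i\le a_1+3c<3c$. This is false, so $a_5=c$, and the claim follows.

Put $h=a_5-a_1$, and suppose first that $h\ge2$. The pro-$p$ group $1+p^{h-1}\operatorname{End}(\Lambda)$ permutes the lattices of the given type. It fixes none of them, as the map $e_1\mapsto e_1+p^{h-1}e_5$ shows. We consider the two cases of the claim.
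\begin{itemize}
\item If $a_2+a_5>c$, then $h-1\ge c-a_1-a_2$, so the group preserves \eqref{eq:adm}.
\item If the type is $(0,0,c,c,c)$, the orbit of an admissible lattice consists of the $p^6$ lattices
\[
\langle e_1+p^{c-1}u_1,\ e_2+p^{c-1}u_2\rangle+p^c\Lambda,\qquad u_1,u_2\in\langle e_3,e_4,e_5\rangle\bmod p.
\]
Such a lattice is admissible if and only if $\phi(u_1,e_2)+\phi(e_1,u_2)\equiv0\pmod p$. These are four linear equations in six unknowns.
\end{itemize}
In both cases the number of admissible lattices of the given type is divisible by $p$.

There remains the unique type with $h\le1$. Its lattices form a Grassmannian over $\F_p$, so their number is $1$ modulo $p$. If $c\ne1$ they are all admissible, because $a_1+a_2\ge c$. This inequality is checked directly for $c=0,2,3,4,5,6$, and increasing $c$ by $5$ increases $a_1+a_2$ by $6$.

If $c=1$, we must find the number $N$ of planes in $\F_p^5$ on which $\phi$ vanishes. Count the pairs $(u,u')$ with $\phi(u,u')=0$, first according to their span and then with additive characters. This gives
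\[
N(p^2-1)(p^2-p)+p^5+(p^5-1)p=p\sum_{t\in\F_p^4}\Big|\ker\sum_it_i\phi_i\Big|.
\]
An alternating form in five variables has nonzero kernel, so the right side is divisible by $p^2$. Hence $N\equiv1\pmod p$.
\end{proof}

Thus Lemma \ref{lem:orders} remains true when orders are weighted by $r(R)$. When we discuss $\xi^\res_\calF$ below, $Z_A$ denotes the weighted series.

\begin{proof}[Proof of Theorem \ref{thm:cong}]
We compare the expansions of $Y_A$ at $0$ and at $\infty$. Put
\[
Y_A^*(x)=(x^2-1)x^{2n-4}Y_A(1/x)=\sum_{\bar B}(x^2-1)x^{d+2b-4}\prod_{n_i\ge2}\frac{x^{2f_i}}{x^{2f_i}-1}.
\]
The term $\bar B=\F_p$ equals $x^d$. A term with $\bar B\cong\F_p^2$ and $\{n_1,n_2\}=\{1,n-1\}$ equals $x^{d+2}$. Every other term is $O(x^{d+4})$; when all $n_i=1$, this uses $b=n\ge4$. Also $Y_A=x^d(1+O(x^2))$ by \eqref{eq:Y}.

If $d=0$, the subalgebras $\bar B$ correspond to the partitions of $\{1,\dots,n\}$ stable under the Frobenius $\sigma$. Then $[x^2]Y_A$ counts stable $2$-element subsets, and $[x^2]Y_A^*$ counts fixed points. Therefore
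\begin{equation}\label{eq:diff}
Y_A-Y_A^*=\begin{cases}\chi(\sigma)x^2+O(x^3)&\text{if }d=0,\\ O(x^3)&\text{if }d>0.\end{cases}
\end{equation}

Let $g=[k:\Q]$. The products $Y_{A_1}\cdots Y_{A_g}$ span a finite dimensional $\Q$-vector space. On this space the linear functional
\[
Y\longmapsto[x^2]\Big(Y(x)-\big((x^2-1)x^{2n-4}\big)^gY(1/x)\Big)
\]
equals $\sum_{j\le J}\lambda_j[x^j]$ for some $\lambda_j\in\Q$, because the Taylor coefficients span the dual space. By \eqref{eq:diff}, its value on $Y_{A_1}\cdots Y_{A_g}$ is $\sum_i\chi(\sigma_i)$ if all the $A_i$ are unramified with Frobenius elements $\sigma_i$, and is $0$ otherwise.

Now let $p\nmid m$ be large and split in $k$. For each $K$ we have
\[
\sum_ja_K(mp^j)x^j=w_K\prod_{\mfp\mid p}Z_{K_\mfp}(x),\qquad w_K\in\tfrac1{n!}\Z.
\]
Only finitely many $w_K$ are nonzero. If $K$ is unramified above $p$ then $w_K=a_K(m)$, and otherwise $a_K(m)=0$. Apply $\sum\lambda_j[x^j]$, use Lemmas \ref{lem:orders} and \ref{lem:res}, and sum over $K$.
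\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The following lemma is all that we use about $\calE$.

\begin{lemma}\label{lem:rank}
Suppose that $F=\sum a(m)m^{-s}$ is algebraic over $\calE$, and let $J\ge1$.

\textup{(a)} There are positive integers $m_1,\dots,m_t\le p_0$ and numbers $u_i(m)$ such that
\begin{equation}\label{eq:rank}
a(mp^j)=\sum_{i=1}^tu_i(m)\,a(m_ip^j)
\end{equation}
for all $m$, all $0\le j\le J$, and all primes $p>p_0$ not dividing $m$. If $a$ is rational valued, the $u_i(m)$ can be taken rational.

\textup{(b)} For each $j$, every infinite set of primes has a finite nonempty subset $P$ such that, for some nonzero constants $c_p$,
\begin{equation}\label{eq:rel}
\sum_{p\in P}c_p\,a(mp^j)=0\quad\text{for all $m$ coprime to $P$}.
\end{equation}
\end{lemma}

\begin{proof}
Clear denominators in the minimal polynomial of $F$. We obtain Euler products $E_1,\dots,E_r$ and a complex polynomial $\Psi(Y,X_1,\dots,X_r)$ with $\Psi(F,E)=0$ and $H:=(\partial\Psi/\partial Y)(F,E)\ne0$.

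Let $h$ be the least index at which $H$ has a nonzero coefficient. We work in the ring of formal series $\sum c(y)y^{-s}$ over positive $y\in\Z[1/h]$, with finitely many nonzero terms below any bound. There $H$ is invertible, by a geometric series. For a prime $p>h$, deleting the terms with $v_p(y)>0$ is a ring homomorphism $U\mapsto U^{(p)}$.

Put $x=p^{-s}$ and $F_{p,j}=\sum_{p\nmid m}a(mp^j)m^{-s}$. Then $F=\sum_jF_{p,j}x^j$ and $E_i\in E_i^{(p)}(1+x\C[[x]])$. For $j\ge1$, the coefficient of $x^j$ in $\Psi(F,E)=0$ expresses $H^{(p)}F_{p,j}$ as a complex polynomial of degree at most $\deg\Psi$ in $F_{p,0},\dots,F_{p,j-1}$ and the $E_i^{(p)}$.

By induction, $F_{p,j}=U_{p,j}^{(p)}$, where $U_{p,j}$ is a polynomial in $F,E_1,\dots,E_r,H^{-1}$ of degree bounded independently of $p$. So the $U_{p,j}$ with $j\le J$ lie in one finite dimensional space. On this space the functionals ``coefficient of $m^{-s}$'', for integers $m\ge1$, are spanned by finitely many of them, say those for $m_1,\dots,m_t$. This gives \eqref{eq:rank}. For rationality, apply a $\Q$-linear projection $\C\to\Q$.

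For (b), take a nontrivial linear relation among $t+1$ of the vectors $(a(m_ip^j))_{i\le t}$ with $p>p_0$, and let $P$ be its support.
\end{proof}

\begin{proposition}\label{prop:high}
Let $k$ be any number field and $n\ge4$. If $\xi_\calF$ or $\xi_\calF^\res$ is algebraic over $\calE$, then there is a finite extension $L/k$ with $\rho_K(G_L)\subset\ker\chi$ for all $K\in\calF$.
\end{proposition}

\begin{proof}
Let $\Theta_m(p)$ be the right side of \eqref{eq:cong}. By \eqref{eq:cong} and \eqref{eq:rank}, for fixed $m$ and large $p$ split in $k$,
\[
\Theta_m(p)\equiv\sum_iu_i(m)\Theta_{m_i}(p)\pmod p.
\]
Both sides range over a finite set of rational numbers, so they are equal for large $p$.

Choose a finite Galois extension $L/\Q$ containing $k$ which splits every $K$ contributing to some $a(m_i)$. Then $\Theta_m(p)$ is constant on the large primes split in $L$. Some of these primes also split completely in every $K$ contributing to $a(m)$, so the constant is the largest possible value, $[k:\Q]\chi(1)a(m)$. Hence $\rho_K(\Frob_\mfp)\in\ker\chi$ whenever $a_K(m)>0$ and $\mfp$ lies over a large prime split in $L$. Take $m=N(\Disc K)$ and apply the Chebotarev density theorem.
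\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that the series is algebraic over $\calE$. We must show that $\calF$ is finite. For $n\ge5$ this is Proposition \ref{prop:high}, so let $n\in\{3,4\}$ and put $G=G_\Q$.

Let $\Delta$ be the normal subgroup of $S_n$ of order $n$, and let $\ell\in\{3,2\}$ be its exponent. Then $S_n=\Delta\rtimes\Aut\Delta$. So $\rho_K$ determines a $G$-module $M$ with underlying group $\Delta$ and a class $\psi\in H^1(G,M)$, and these determine $K$. Fix one such pair $(M,\psi)$ for each $K\in\calF$. For a finite set $S$ of primes, let $H_S^1(M)$ be the finite group of classes unramified outside $S$.

If $K$ is unramified at $p$, then $[x^2]Z_{K_p}$ is the number of subalgebras of codimension one in $\calO_K/p\calO_K$. This is the number of $2$-element subsets stable under Frobenius. For $n=4$ the orders in question have $r(R)=1$, so the weights make no difference.

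\medskip\noindent\emph{Step 1: a colouring of the primes.}
Fix $m$. As $p\nmid m$ varies, only finitely many $M$ occur among the $K$ with $a_K(mp^2)\neq0$. For $n=4$ this follows from Proposition \ref{prop:high}. For $n=3$ it holds because $M$ is given by the character of $\Q(\sqrt{\pm m})$.

For large $p$, allowing ramification at $p$ enlarges $H^1_S(M)$ by a factor of at most $|\Hom(I_p,\Delta)|=n$, where $I_p$ is an inertia group. Also $a_K(mp^2)\ll_m1$, since there are only finitely many local algebras at the primes dividing $m$. Hence $a(mp^2)$ takes finitely many values.

Apply Lemma \ref{lem:rank}(a), and colour each prime $p>p_0$ by the vector $(a(m_ip^2))_i$. There are finitely many colours, and for $p\nmid m$ the number $a(mp^2)$ depends only on $m$ and the colour of $p$.

For each colour, consider the closed set of $\sigma\in G$ all of whose neighbourhoods contain Frobenius elements of infinitely many primes of that colour. By Chebotarev these finitely many closed sets cover $G$, so the union of their interiors is dense. We can therefore fix a colour for which the interior $\Omega$ satisfies $1\in\overline\Omega$. Call the primes of this colour \emph{red}. Then:
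\begin{enumerate}
\item[(i)] Every open set meeting $\Omega$, and in particular every neighbourhood of $1$, contains Frobenius elements of infinitely many red primes.
\item[(ii)] If $P$ is a finite set of red primes not dividing $m$, then $a(m\prod_{p\in P}p^2)$ depends only on $m$ and $|P|$. (Exchange the primes one at a time.)
\end{enumerate}

\medskip\noindent\emph{Step 2: only finitely many $M$ occur in $\calF$.}
Only $n=3$ needs proof. Let $K\in\calF$ and $m=|\Disc K|$, so that $a(m)>0$. By (i), some red prime not dividing $m$ splits completely in all the algebras contributing to $a(m)$. By (ii), $a(mp^2)\ge3a(m)$ for every red $p\nmid m$.

Suppose that an element of $\Omega\cap G_{\Q(\mu_{12})}$ moves $\sqrt m$. Then there is a red $p\equiv1\pmod{12}$ with $\leg mp=-1$. Every totally ramified cubic extension of $\Q_p$ is cyclic, and so has square discriminant. The algebras contributing to $a(mp^2)$ are thus unramified at $p$, with a transposition as Frobenius. This gives $a(mp^2)=a(m)$, a contradiction.

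So $\sqrt m$ lies in the number field fixed by the nonempty open set $\Omega\cap G_{\Q(\mu_{12})}$. This leaves finitely many possibilities for $M$.

\medskip\noindent\emph{Step 3: auxiliary primes.}
Choose a finite Galois extension $L/\Q$ containing $\mu_{12}$, with group $\Gamma$, such that $G_L$ acts trivially on every $M$ that occurs. Each class in $H^1(G,M)$ restricts to a homomorphism $G_L\to\Delta$, which we denote by the same letter. Let $L'$ be the ray class field of $L$ modulo $72$, which is Galois over $\Q$. Replace $\Omega$ by $\Omega\cap G_{L'}$. We still have $1\in\overline\Omega$ and (i).

Let $p\nmid6$ split completely in $L'$. Choose a place of $\overline\Q$ above $p$, with inertia group $I_p$ and a Frobenius element $\sigma_p$. The prime of $L$ below this place has a generator $\pi_p\equiv1\pmod{72}$, which is a local $\ell$th power at the primes above $\ell$. Identify $\mu_\ell$ with $\F_\ell$, and let $\theta_p:G_L\to\F_\ell$ be the Kummer character of $\pi_p$. For $\gamma\in\Gamma$, its conjugate $\theta_p^\gamma$ cuts out $L(\sqrt[\ell]{\gamma\pi_p})$, and is ramified exactly at $\gamma\pi_p$.

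For $x\in M$, let $\psi_{p,x}\in H^1(G,M)$ be the corestriction of $\theta_p\cdot x$. Then
\begin{equation}\label{eq:cor}
\psi_{p,x}(\sigma)=\sum_{\gamma\in\Gamma}\theta_p^\gamma(\sigma)\,\gamma x\qquad(\sigma\in G_L).
\end{equation}

Fix $m$ until the end of Step 4, and let $S$ be the set of primes dividing $6m\Disc(L)$. By \eqref{eq:cor}, $\psi_{p,x}$ is unramified outside $S\cup\{p\}$, and its restriction to $I_p$ is $\theta_p\cdot x$. These restrictions run once through $\Hom(I_p,\Delta)$. So if $P$ is a finite set of such primes outside $S$, every $\psi\in H^1_{S\cup P}(M)$ is uniquely of the form
\begin{equation}\label{eq:dec}
\psi=\psi_0+\sum_{p\in P}\psi_{p,x_p},\qquad\psi_0\in H^1_S(M),\quad x_p\in\Delta.
\end{equation}

Say that distinct primes $p,q$ are \emph{linked by} $\epsilon\in\F_\ell$ if $\theta_p(\sigma_q)=\epsilon$ and $\theta_p^\gamma(\sigma_q)=0$ for $\gamma\ne1$. Then $\psi_{p,x}(\sigma_q)=\epsilon x$. This relation is symmetric in $p$ and $q$, because the $\ell$th power reciprocity law in $L$ gives
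\[
\leg{\gamma\pi_q}{\pi_p}_{\!\ell}=\leg{\pi_p}{\gamma\pi_q}_{\!\ell}=\gamma\leg{\gamma^{-1}\pi_p}{\pi_q}_{\!\ell}.
\]

Let $\tau\in\Omega$, and let $(\epsilon_{ij})_{i\ne j}$ be a symmetric array in $\F_\ell$. We claim that there are red primes $p_1,p_2,\ldots\notin S$ as above such that $p_i,p_j$ are linked by $\epsilon_{ij}$, and $\psi_0(\sigma_{p_i})=\psi_0(\tau)$ for all $M$ and all $\psi_0\in H^1_S(M)$.

Indeed, take an open normal subgroup $U$ of $G$ inside $G_{L'}$, on which all the $\psi_0$ vanish, with $\tau U\subset\Omega$. Suppose that $p_1,\dots,p_{j-1}$ have been chosen, unramified in the fixed field of $U$. The characters $\theta_{p_i}^\gamma$ ramify at distinct primes, whose inertia groups lie in $U$. They are therefore linearly independent on $U$, and take the required values on a nonempty open subset of $\tau U$. By (i) we may choose $\sigma_{p_j}$ in this subset, with $p_j$ red and as large as we please.

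Take $P\subset\{p_1,p_2,\dots\}$, let $K$ have the class \eqref{eq:dec}, and write $x_i=x_{p_i}$. If $x_i\ne0$, then $K$ is ramified at $p_i$, with discriminant of valuation $2$. If $x_i=0$, then $K$ is unramified at $p_i$, with Frobenius
\begin{equation}\label{eq:frob}
\psi_0(\tau)+\sum_{j\ne i}\epsilon_{ij}x_j\in\Delta.
\end{equation}

\medskip\noindent\emph{Step 4: two computations of one number.}
For a set $P$ of $r$ red primes outside $S$, put
\[
b(r)=\sum_{P'\subset P}\bigg(n-\binom n2\bigg)^{|P\setminus P'|}a\Big(m\prod_{p\in P'}p^2\Big),
\]
with $0^0=1$. By (ii), this does not depend on $P$. A nontrivial element of $\Delta$ stabilizes exactly $\binom n2-n$ subsets of size $2$. So when the primes of $P$ split in $L'$ we have
\begin{equation}\label{eq:b}
b(r)=\sum_Kw(K)\prod_{p\in P}\nu_p(K),\qquad
\nu_p(K)=\begin{cases}n&\text{if $p$ splits completely in $K$},\\1&\text{if $p$ ramifies in $K$},\\0&\text{otherwise.}\end{cases}
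\end{equation}
Here $K\in\calF$ runs over the algebras unramified outside $S\cup P$, and
\[
w(K)=\frac1{|\Aut K|}\prod_{q\in S}[x^{v_q(m)}]Z_{K_q}(x).
\]
We have $0\le w(K)\ll_m1$, and $w(K)=a_K(m)$ if $K$ is unramified outside $S$.

First we bound $b(r)$. For each symmetric array $(\epsilon_{ij})_{i,j\le r}$ choose $P$ by Step 3, and average \eqref{eq:b} over all arrays. Fix $M$, $\psi_0$ and $x_1,\dots,x_r$, and let $\Delta'$ be the subgroup generated by the $x_j$. For the indices $i$ with $x_i=0$, the sums $\sum_j\epsilon_{ij}x_j$ are independent and uniformly distributed in $\Delta'$. So each quantity \eqref{eq:frob} vanishes with probability at most $1/|\Delta'|$. Summing over the $x_j$ gives
\begin{equation}\label{eq:upper}
b(r)\ll_m\sum_{\Delta'\le\Delta}\Big(|\Delta'|-1+\frac n{|\Delta'|}\Big)^r\ll n^r.
\end{equation}

Next fix $\tau\in\Omega$, and take an infinite sequence $p_1,p_2,\dots$ with all $\epsilon_{ij}=0$. Let $\mathcal G$ be the set of $K\in\calF$ which are unramified outside $S\cup\{p_1,p_2,\dots\}$ and have $\psi_0(\tau)=0$. Let $P(K)$ be the set of $p_i$ ramified in $K$. By \eqref{eq:frob}, an algebra with $\psi_0(\tau)\ne0$ contributes to \eqref{eq:b} only if all the $x_i$ are nonzero, and there are $O_m((n-1)^r)$ such algebras. Hence, for any set $P$ of $r$ terms of the sequence,
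\[
\frac{b(r)}{n^r}=\sum_{\substack{K\in\mathcal G\\P(K)\subset P}}\frac{w(K)}{n^{|P(K)|}}+O_m\big((1-1/n)^r\big).
\]
Taking $P=\{p_1,\dots,p_r\}$ and using \eqref{eq:upper}, we see that $\sum_{K\in\mathcal G}w(K)n^{-|P(K)|}$ converges. Now take $P=\{p_{r+1},\dots,p_{2r}\}$. The terms with $P(K)\ne\emptyset$ lie in a tail of this convergent series, and so
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\frac{b(r)}{n^r}=\sum_{\substack{K\in\calF\\\rho_K(\tau)=1}}a_K(m).
\end{equation}

\medskip\noindent\emph{Conclusion.}
The left side of \eqref{eq:limit} does not depend on $\tau$. The right side equals $a(m)$ for $\tau$ near $1$, and $1\in\overline\Omega$. So $\rho_K(\tau)=1$ for all $\tau\in\Omega$ whenever $a_K(m)>0$. Now $\Omega$ does not depend on $m$, and we may take $m=|\Disc K|$. Thus every $\rho_K$ is trivial on the open subgroup generated by $\Omega$, and $\calF$ is finite.
\end{proof}

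\section{Proof of Theorem \ref{thm:nf}}
For $n\ge5$ the theorem follows from Proposition \ref{prop:high}. For $n=4$, weak approximation and Krasner's lemma give, for any prime $\mfp\notin S_0$, an algebra $K\in\calF$ whose inertia at $\mfp$ is generated by a transposition. Taking $\mfp$ unramified in $L$ shows that the conclusion of Proposition \ref{prop:high} fails. It remains to treat $n=3$.

We first introduce notation valid for any $n$. Put $g=[k:\Q]$. Call a prime $q$ \emph{good} if $q\equiv1\pmod{12n}$, it splits completely in $k$, and no place of $S_0$ lies above it. For an \'etale $\Q_q$-algebra $A$ of discriminant $q^du$, with $u$ a unit, put $\eta(A)=\leg uq$. If $R\subset K$ is an order with $N(\Disc R)=mq^j$ and $q\nmid m$, then
\begin{equation}\label{eq:eta}
\leg mq=\prod_{\mfq\mid q}\eta(K_\mfq).
\end{equation}
Indeed, the discriminant of $R$ over $\Z$ is $\pm\Disc(k)^nmq^j$, and both $-1$ and $\Disc(k)$ are squares in $\Z_q^\times$.

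We use the residue formula of Datskovsky and Wright \cite[Section 6]{DW}; see also \cite[Section 5]{Ta}. Let $S$ be a finite set of places containing the infinite ones, and let $\alpha=(A_v)_{v\in S}$ be a tuple of cubic \'etale algebras. Then
\[
\xi_\alpha(s)=\sum_{K:\ K_v\cong A_v\ (v\in S)}\frac1{|\Aut K|}\prod_{\mfp\notin S}Z_{K_\mfp}(N\mfp^{-s})
\]
converges for $\Re s>1$, and
\begin{equation}\label{eq:residue}
\lim_{s\to1^+}(s-1)\xi_\alpha(s)=C_0\prod_{v\in S}\frac1{|\Aut A_v|}+C_1\prod_{v\in S}\frac{\beta(A_v)}{|\Aut A_v|}.
\end{equation}
Here $\beta(A_v)$ is the number of factors $k_v$ of $A_v$, and $C_0,C_1>0$ depend only on $k$ and $S$.

Suppose that $\xi_\calF$ is algebraic over $\calE$. Lemma \ref{lem:rank}(b) gives a relation \eqref{eq:rel} with $j=2g$ and $P$ a set of good primes. Fix $q\in P$, and put
\[
D_p(s)=\sum_{(m,P)=1}\leg mq a(mp^{2g})m^{-s},\qquad\text{so that}\quad\sum_{p\in P}c_pD_p(s)=0.
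\]

Let $S$ consist of $S_0$, the infinite places, and the primes above $P$. By \eqref{eq:eta},
\[
D_p(s)=\sum_\alpha\xi_\alpha(s)\prod_{\substack{\mfp\in S_0\\ \mfp\nmid\infty}}Z_{A_\mfp}(N\mfp^{-s})\prod_{\mfq\mid q}\eta(A_\mfq)\prod_{p'\in P}\Big([x^{j(p')}]\prod_{\mfp\mid p'}Z_{A_\mfp}(x)\Big).
\]
Here $\alpha$ runs over the tuples allowed in $\calF$, $j(p)=2g$, and $j(p')=0$ for $p'\ne p$. After inserting \eqref{eq:residue}, the sum over $\alpha$ factors. We obtain
\[
\lim_{s\to1^+}(s-1)D_p(s)=[x^{j(q)}]\big(C_{0,p}T_0(x)^g+C_{1,p}T_1(x)^g\big),
\]
with $C_{0,p}>0$ and $C_{1,p}\ge0$, where
\[
T_0(x)=\sum_{A/\Q_q}\frac{\eta(A)Z_A(x)}{|\Aut A|},\qquad T_1(x)=\sum_{A/\Q_q}\frac{\eta(A)\beta(A)Z_A(x)}{|\Aut A|}.
\]

The partially ramified algebras form a pair with opposite $\eta$ and with $Z_A=x+O(x^3)$, so they cancel modulo $x^3$. The other algebras are as follows.
\[
\begin{array}{l|ccccc}
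\text{splitting type}&\text{number}&|\Aut A|&\eta&\beta&Z_A\bmod x^3\\\hline
(111)&1&6&1&3&1+3x^2\\
(12)&1&2&-1&1&1+x^2\\
(3)&1&3&1&0&1\\
(1^3)&3&3&1&0&x^2
\end{array}
\]
Thus both $T_0$ and $T_1$ are $x^2+O(x^3)$. The limit above is therefore positive for $p=q$ and zero for $p\ne q$. This forces $c_q=0$, a contradiction. \qed

\subsection{Related series and refinements}
We finish by proving Theorems \ref{thm:fields} and \ref{thm:ref}.

\medskip\noindent\emph{Fields of odd degree.}
Let $a(m)$ be the number of fields in question with $N(\Disc K)=m$, and take $S_0=\emptyset$. If the series is algebraic over $\calE$, we have a relation \eqref{eq:rel} with $j=g(n-1)$ and $P$ a set of good primes.

A field counted by $a(mp^j)$ is totally ramified at every $\mfp\mid p$. As $p\equiv1\pmod n$, these completions are cyclic of odd degree, so they have square discriminant. By \eqref{eq:eta}, $a(mp^j)=0$ whenever $\leg mp=-1$.

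Fix $q\in P$. By weak approximation and Krasner's lemma, there is a field $K$ which is totally ramified at all primes above $q$, and which for every other $p\in P$ is unramified above $p$ with $\prod_{\mfp\mid p}\eta(K_\mfp)=-1$. Prescribing every cycle type at further primes ensures that its Galois group is $S_n$.

Write $N(\Disc K)=mq^j$. Since $j$ is even, \eqref{eq:eta} gives $\leg mp=-1$ for all $p\in P\setminus\{q\}$. Then \eqref{eq:rel} reads $c_qa(mq^j)=0$, which is false.

\medskip\noindent\emph{Quartic fields.}
We repeat the cubic case of Theorem \ref{thm:nf}, with $Z_A(x)$ replaced by $x^{v(\Disc A)}$. By Bhargava, Shankar and Wang \cite[Theorem 4]{BSW}, the number of $S_4$-quartic fields with completions $(A_v)_{v\in S}$, whose discriminant away from $S$ has norm at most $X$, is asymptotic to $C_0X\prod_{v\in S}|\Aut A_v|^{-1}$. Here $C_0>0$ depends only on $k$ and $S$. So \eqref{eq:residue} holds with $C_1=0$.

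Since $q\equiv1\pmod{12}$, homomorphisms $G_{\Q_q}\to S_4$ correspond to commuting pairs $(\iota,\sigma)$. These are the images of a generator of tame inertia and of a Frobenius element fixing $\sqrt q$, so that $\eta=\operatorname{sgn}\sigma$. The centralizer of $\iota$ contains an odd permutation unless $\iota$ is a $3$-cycle. Hence
\[
T_0(x)=\frac1{24}\sum_{\iota\sigma=\sigma\iota}\operatorname{sgn}(\sigma)\,x^{4-\#\{\text{cycles of }\iota\}}=x^2,
\]
and we conclude as before. This proves Theorem \ref{thm:fields}.

\medskip\noindent\emph{Fundamental discriminants.}
Let $N_3(D)$ be the number of cubic fields of discriminant $D$, so that $h_3(D)=1+2N_3(D)$ for fundamental $D$. Suppose that Theorem \ref{thm:ref}(a) fails. By Lemma \ref{lem:rank}(b) with $j=1$, there is a set $P$ of primes $p\equiv1\pmod4$ with
\begin{equation}\label{eq:h3}
\sum_{p\in P}c_p\big(1+2N_3(pD)\big)=0
\end{equation}
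for all odd fundamental $D$ of the given sign coprime to $P$. Applying a suitable $\Q$-linear map $\C\to\Q$, we may take the $c_p$ rational and not all zero.

We sum \eqref{eq:h3} over $|D|\le X$. The number of $D$ is $CX+O(X^{1/2})$ for a constant $C$. For the cubic fields we use the Davenport--Heilbronn theorem with its secondary term and local conditions \cite[Theorem 1.3 and Table 1]{BTT}. It counts nowhere totally ramified cubic fields, with prescribed splitting at finitely many primes, with terms of order $X$ and $X^{5/6}$ and error $O(X^{2/3+\varepsilon})$.

The coefficient of $X^{5/6}$ there is a nonzero product of local factors. Up to a common normalization, the factor at $p$ is $(1+p^{-1/3})(1+p^{-2/3})$ for ``unramified'' and $(1+p^{-1/3})^2/p$ for ``partially ramified''. Counting fields up to $pX$, we get
\[
\sum_{|D|\le X}N_3(pD)=C_pX+C'\kappa_pX^{5/6}+O(X^{2/3+\varepsilon}),\qquad\kappa_p=p^{1/6}\,\frac{p^{1/3}+1}{p^{2/3}+1},
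\]
where $C'\ne0$ is the same for all $p\in P$.

Hence $\sum c_p\kappa_p=0$. But $\kappa_p$ is $\sqrt p$ times a nonzero element of the real field $\Q(p^{1/3}:p\in P)$. This field has odd degree, so the numbers $\sqrt p$ remain linearly independent over it. This contradiction proves Theorem \ref{thm:ref}(a).

\medskip\noindent\emph{The first $X$ coefficients.}
Let $a(m)$ be the coefficients of $\xi^\pm$, and let $b(m)$ be those of the approximating sum of $t$ Euler products. Put $Y=X^{1/3}$. Let $\mathcal P$ be the set of primes $p\equiv1\pmod3$ in $(Y/2,Y]$. Let $\mathcal D$ be the set of odd fundamental $D$ with $1<\pm D\le Y/2$ and $N_3(D)=0$. By \cite[Theorem 1.3]{BTT}, the mean of $N_3(D)$ over odd fundamental discriminants of one sign is $1/6$ or $1/2$. So $|\mathcal D|\gg Y$.

For $D\in\mathcal D$ and $p\in\mathcal P$, formula \eqref{eq:def} gives
\[
a(|D|p^2)=2+\leg Dp+2N_3(Dp^2).
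\]
As in Step 2 above, $N_3(Dp^2)=0$ if $\leg Dp=-1$. In every case $N_3(Dp^2)=O(1)$, since the ray class group of $\Q(\sqrt D)$ modulo $p$ has $3$-rank at most $2$.

Consider the $\mathcal D\times\mathcal P$ matrices $B$ and $H$ with entries $b(|D|p^2)-2$ and $\leg Dp$. Then $B$ has rank at most $t+1$, its entries are bounded, and $\Re(B_{D,p})H_{D,p}\ge1/2$.

Heath-Brown's large sieve \cite{HB} says that the matrix of Jacobi symbols indexed by odd squarefree integers up to $Y$ has operator norm $O_\varepsilon(Y^{1/2+\varepsilon})$. Since $\leg Dp=\leg p{|D|}$, the same bound holds for $H$. Put $W=|\mathcal D||\mathcal P|\gg Y^2/\log Y$. By Cauchy--Schwarz, the singular values of $B$ have sum $O(\sqrt{(t+1)W})$. Therefore
\[
\frac W2\le|\operatorname{tr}(BH^{\mathsf T})|\ll_\varepsilon Y^{1/2+\varepsilon}\sqrt{(t+1)W}.
\]
This gives $t+1\gg_\varepsilon Y^{1-3\varepsilon}=X^{1/3-\varepsilon}$, which proves Theorem \ref{thm:ref}(b).

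\end{document}
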